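# A short proof that almost-linear planted cliques elude the Metropolis process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Mossel and Zadik proved that the Metropolis process can take $n^{\Omega(\log n)}$ steps to find a clique of size $n^\alpha$ planted in $G(n,1/2)$, for every $\alpha<1$. We give a one-page proof of a stronger statement. It uses no estimate of the number of cliques, no second moment and no partition function, and it needs no assumption on the temperature or the Hamiltonian. A second, independent argument reproves their results for the process started from the empty clique. It also covers the temperatures they left open, and simulated annealing.

## 1. Introduction

Write $L=\log_2 n$. Let $G_0\sim G(n,1/2)$, and let $K$ be an independent, uniformly random set of $k$ vertices. The graph $G$ is $G_0$ with all pairs inside $K$ added. The *overlap* of a vertex set $C$ is $|C\cap K|$. A *walk* is a sequence of cliques of $G$, possibly empty ones, in which consecutive terms differ in at most one vertex. "Whp" means with probability $1-o(1)$ over $(G,K)$.

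Fix weights $w_q=e^{\beta h_q}$, where $\beta\ge0$ is the inverse temperature and $h$ is the Hamiltonian. From a clique $C$, the *Metropolis process* picks a uniform vertex $v$. If $C'=C\triangle\{v\}$ is a clique, it moves there with probability $\min(1,w_{|C'|}/w_{|C|})$. Otherwise it stays put. Call $h$ *regular* if $h_0=0$ and $h$ is 1-Lipschitz on $[0,2L]$.

*Simulated tempering* runs on pairs $(C,i)$ with $0\le i\le m$. With a fixed probability it makes a Metropolis step at inverse temperature $\beta_i$, and otherwise it updates only $i$. It is reversible for the weights $e^{\beta_i h_{|C|}}/\hat Z_i$, where the $\hat Z_i>0$ are parameters.

### Previous results

Jerrum [5] treated $h_q=q$ and $k=n^\alpha$ with $\alpha<1/2$. He showed that from some initial state the process needs superpolynomial time to reach size $(1+\varepsilon)L$. The best previous result is the following.

**Main theorem of Chen, Mossel and Zadik** ([2, Theorem 2.1]; formally Theorems 6.1 and 7.1). *Fix $\alpha\in[0,1)$ and $\gamma,\varepsilon>0$, and let $k=\lfloor n^\alpha\rfloor$. Whp, in each case below there are a constant $c>0$ and an initial state from which, with probability at least $1-n^{-cL}$, the Metropolis process needs at least $n^{cL}$ steps:*

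*I. to reach overlap $\gamma L$, for arbitrary $h$ and $\beta$;*

*II. to reach either size $(1+\varepsilon)L$ or overlap $\gamma L$, for regular $h$ and $\beta=O(L)$.*

They extend this to simulated tempering [2, Theorem 2.4]. They also prove three bounds for prescribed initial states.

- From any small clique, the time is $n^{\Omega(L)}$ for regular $h$ and $\beta=o(L)$ [2, Theorem 2.2]. For the overlap alone, $\beta\le(\ln 2)\gamma L$ suffices if $\gamma<1-\alpha$.
- From any small clique, the time is $n^{\omega(1)}$ for $h_q=q$ and $\beta=\omega(L)$ [2, Theorem 2.3].
- From $(\emptyset,0)$, simulated tempering takes time $n^{\omega(1)}$ for monotone regular $h$, bounded $\beta_i$, increasing $\hat Z_i$ and $m=o(L)$ [2, Theorem 2.5].

The empty start at general $\beta=\Theta(L)$ is left open in [2]. See [1] for a later discussion of this problem and of Jerrum's question about simulated annealing. Chains that may leave the space of cliques can succeed when $k\ge C\sqrt n$ [4]. I know of no proof of the main theorem other than the one in [2].

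### What is new

Call a finite Markov chain *size-symmetric* if:

- each state carries a clique, and the cliques $X_0,X_1,\dots$ along every trajectory form a walk;
- under some stationary distribution, the clique has law $\pi(C)\propto w_{|C|}$ for some positive numbers $w_q$.

Every Metropolis process is size-symmetric. So is every simulated tempering chain, with $w_q=\sum_i e^{\beta_ih_q}/\hat Z_i$.

**Theorem 1.** *Let $b\ge1$ be an integer, let $k\le n/8^b$, and put $p=\lceil L\rceil+5b$. With probability at least $1-1/n$ over $(G,K)$, for every size-symmetric chain and every $T$ there is an initial state from which*
$$\Pr\big(\exists\, t\le T:\ |X_t|\ge p+b\ \text{ or }\ |X_t\cap K|\ge 2b\big)\le (T+1)\,2^{3p-b^2}.$$

**Theorem 1 implies the main theorem.** Take $b=\lfloor\delta L\rfloor$ with $\delta=\min\{(1-\alpha)/3,\ \gamma/2,\ \varepsilon/7\}$. For large $n$ we have $k\le n/8^b$, $2b\le\gamma L$ and $p+b\le(1+\varepsilon)L$. With $c=\delta^2/3$ and $T=\lfloor n^{cL}\rfloor$, the bound is at most $n^{-cL}$. This gives I and II together, for arbitrary $h$ and $\beta$, along with their tempering versions.

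Theorem 1 also gives a superpolynomial bound whenever $k\le n2^{-\omega(\sqrt L)}$. This is part of the regime $\alpha=1-o(1)$ raised in [2].

**Why the proof is simpler.** The proof in [2] uses two separate bottlenecks. It estimates clique counts by first and second moments, counts Jerrum's "gateways", and constructs a set of reachable cliques. It then compares dominant terms of partition functions at different sizes, which is where the restrictions in II arise. Two observations shorten this.

1. One barrier, lying entirely at sizes at most $p$, blocks both targets. Only cliques of equal size are then compared, so the weights cancel.
2. Only the *fraction* of cliques in the barrier matters. Monotonicity bounds this fraction without any knowledge of how many cliques there are.

Section 2 is the whole proof. Section 3 treats prescribed initial states.

## 2. Proof of Theorem 1

Let $\Omega_q$ be the set of $q$-cliques of $G$ with overlap at most $2b$, and let $\Omega=\bigcup_{q\le p}\Omega_q$. A *target* is a clique of size at least $p+b$ or overlap at least $2b$. Call a vertex set $C$ *risky* if

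(i) $|C\cap K|\ge b$, or

(ii) some $b$-set $U$ disjoint from $C$ is completely joined in $G$ to some $(p-2b)$-set $W\subseteq C\setminus K$.

Condition (ii) is Jerrum's gateway certificate [5], in the form used in [2]. Pairing gateways with an overlap condition is also an idea of [2].

**Lemma 2.** *Every walk from $\Omega$ to a target contains a risky member of $\Omega$.*

*Proof.* Stop the walk at its first target $D$, so that all its terms have overlap at most $2b$. Let $C$ be its last term of size at most $p$. Then $C\in\Omega$.

Suppose (i) fails for $C$. Then $D$ exceeds $C$ by at least $b$ in size or in overlap, so $|D\setminus C|\ge b$. Hence some term $C'$ after $C$ has $|C'\setminus C|=b$. Since $|C'|>p$, the set $C'\cap C$ has more than $p-b$ vertices, and more than $p-2b$ of them lie outside $K$. So (ii) holds with $U=C'\setminus C$. ∎

For a family $\mathcal F$ of vertex sets, let $\rho(\mathcal F)$ be the fraction of its members that are risky, and $0$ if the family is empty.

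**Lemma 3.** *For every $q\le p$ we have $\mathbb E\,\rho(\Omega_q)\le 2^{p+1-b^2}$.*

*Proof.* **Before planting.** Let $\mathcal F$ be the family of all $q$-cliques of $G_0$. For a $q$-set $C$, let $f_C=f_C(G_0)$ be $1/|\mathcal F|$ if $C\in\mathcal F$, and $0$ otherwise. Then $\sum_C f_C\le1$, and $\rho(\mathcal F)$ is the sum of $f_C$ over risky $C$.

Since $K$ is independent of $G_0$,
$$\mathbb E\big[f_C\mathbf 1_{\text{(i)}}\big]\le \binom qb\Big(\frac kn\Big)^b\,\mathbb E f_C\le 2^{p-3b^2}\,\mathbb Ef_C .$$

If (ii) holds, the set $E$ of pairs between $U$ and $W$ is contained in $G_0$, because $W$ avoids $K$. Fix one of the at most $n^b2^p$ choices of $U$ outside $C$ and $W\subseteq C$. Adding $E$ to $G_0$ does not affect whether $C$ is a clique, and it can only enlarge $\mathcal F$. Thus $f_C(G_0\cup E)\le f_C(G_0)$. Since $|E|=b(p-2b)\ge bL+3b^2$,
$$\mathbb E\big[f_C\mathbf 1_{E\subseteq G_0}\big]=2^{-|E|}\,\mathbb E f_C(G_0\cup E)\le n^{-b}2^{-3b^2}\,\mathbb Ef_C .$$
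(This is the simplest case of Harris's correlation inequality.) Summing over $U$ and $W$, adding the bound for (i), and summing over $C$ gives
$$\mathbb E\rho(\mathcal F)\le2^{p+1-3b^2}.$$

**After planting.** Let $\mathcal F'=\mathcal F\cap\Omega_q$. Every member of $\mathcal F\setminus\mathcal F'$ is risky by (i), so $\rho(\mathcal F')\le\rho(\mathcal F)$.

Condition on $(G,K)$. This determines $\Omega_q$ and which sets are risky, while the edges of $G_0$ inside $K$ remain independent fair coins. So each member of $\Omega_q$ lies in $\mathcal F'$ with probability at least $2^{-\binom{2b}2}\ge2^{-2b^2}$. Since $|\mathcal F'|\le|\Omega_q|$,
$$\mathbb E\big[\rho(\mathcal F')\mid G,K\big]\ge2^{-2b^2}\rho(\Omega_q).$$
Therefore $\mathbb E\rho(\Omega_q)\le2^{2b^2}\,\mathbb E\rho(\mathcal F)\le2^{p+1-b^2}$. ∎

**Proof of Theorem 1.** By Lemma 3 and Markov's inequality, with probability at least $1-1/n$,
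$$\sum_{q\le p}\rho(\Omega_q)\le n(p+1)2^{p+1-b^2}\le2^{3p-b^2}.$$

Start the chain from its stationary distribution conditioned on $X_0\in\Omega$. This is possible because $\emptyset\in\Omega$. The initial law is at most $1/\pi(\Omega)$ times the stationary law, so the same is true at every time $t$. Since $\pi$ is constant on $\Omega_q$, every $C\in\Omega_q$ with $q\le p$ satisfies
$$\Pr(X_t=C)\le\frac{\pi(C)}{\pi(\Omega)}\le\frac1{|\Omega_q|}.$$
Thus $X_t$ is a risky member of $\Omega$ with probability at most $\sum_{q\le p}\rho(\Omega_q)$. By Lemma 2 and a union bound, a target is reached by time $T$ with probability at most $(T+1)2^{3p-b^2}$. By averaging, the same bound holds from some fixed initial state. ∎

## 3. The empty start, at every temperature

This section is not needed for the main theorem. It replaces the remaining arguments of [2].

Allow the Metropolis weights to follow a schedule fixed in advance, and write $\lambda_q(t)=w_{q+1}(t)/w_q(t)$ for the ratios used in the step from $X_t$ to $X_{t+1}$. Call the process an *annealing* if each $\lambda_q(t)$ is nondecreasing in $t$. This includes every Metropolis process. It also includes classical simulated annealing, where $h_q=q$ and $\beta$ is nondecreasing in time.

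**Theorem 4.** *Fix $\alpha\in[0,1)$ and $0<\varepsilon\le1-\alpha$, and let $k\le n^\alpha$. Let $\tau$ be the first time at which $X_t$ has size at least $(1+\varepsilon)L$ or overlap at least $\varepsilon L$. Put $\Lambda=2^{L^{5/4}}$. There is a deterministic $\Delta=2^{-(\varepsilon^2/2-o(1))L^2}$ such that whp the following hold for all $T$.*

*(a) Run any annealing from any clique $A$, with $\lambda_q(0)\ge1/n$ for $q<|A|$. If $\lambda_q(t)\le\Lambda$ for all $t$ and all $q\le3L/2$, then*
$$\Pr(\tau\le T)\le(T+1)\,n^{|A|}\Delta.$$

*(b) Without the upper bound on $\lambda_q(t)$, the same estimate holds with $T/\Lambda$ added.*

*(c) Run simulated tempering from $(\emptyset,0)$, with $h$ regular, $|\beta_i|\le\sqrt L$ and $\hat Z_i\ge\hat Z_0$ for all $i$. Then $\Pr(\tau\le T)\le(m+1)(T+1)^2\Delta$.*

Taking $|A|\le\varepsilon^2L/8$, the three parts contain the three prescribed-start results of [2] listed above. If different constants are wanted for size and overlap, use the smaller one.

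For $A=\emptyset$ the lower bound on $\lambda$ is vacuous. So by (b), every annealing from the empty clique needs superpolynomial time. By (a), the time is $n^{\Omega(L)}$ for regular $h$ and $\beta=O(L)$, which settles the case left open in [2]. For ratios above $\Lambda$ we claim only the superpolynomial bound.

From now on we use new parameters:
$$b=\lceil L^{2/3}\rceil,\quad \ell=\lfloor L\rfloor-b,\quad p=\lceil L\rceil+2b,\quad r=\lfloor\varepsilon L\rfloor,\quad s=\lfloor(1+\varepsilon)L\rfloor .$$
Then $k2^r\le n$, and $r<p<s$ for large $n$. Call a set *light* if its overlap is at most $r$. Put
$$M_q=2^{qL-q^2/2}=2^{(L^2-(q-L)^2)/2}.$$
Thus $M_q\le2^{L^2/2}$ always, and $M_q=2^{L^2/2-o(L^2)}$ for $\ell-1\le q\le p$. All error terms below are uniform in $q$, in $t$ and in the process.

### 3.1 A spread-out walk is slow

For $q\le2L$ and $j\le r$, the expected number of $q$-cliques with overlap $j$ is at most
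$$k^jn^{q-j}2^{\binom j2-\binom q2}\le nM_q2^{-j^2/2},\tag{1}$$
because $k/n\le2^{-j}$. By Markov's inequality, whp all these $O(L^2)$ counts satisfy
$$\#\{q\text{-cliques with overlap }j\}\le n^2M_q2^{-j^2/2}.\tag{2}$$

A *cluster* is a connected component, under one-vertex moves, of the set of light cliques of size at least $p$. The next lemma is in the spirit of the shattering results of [3]. Its proof adapts the forbidden structure of Wein [6].

**Lemma 5.** *Whp every cluster has at most $2^{O(L^{5/3})}$ members.*

*Proof.* Condition on $K$. A *tower of height $i$* is a sequence $S_0\subset\dots\subset S_i$ such that $S_0$ is a light $p$-clique, and each $S_j\setminus S_{j-1}$ is a $b$-set completely joined to some light $(p-b)$-subset of $S_{j-1}$.

Whether a given sequence is a tower depends only on the edges inside $S_i$. Condition on these edges, and fix a light $(p-b)$-set $W\subseteq S_i$. The vertices outside $S_i$ are completely joined to $W$ independently, with probabilities that sum to at most
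$$(n+k2^r)2^{-(p-b)}\le2^{1-b}.$$
For $i<b$ there are at most $(p+b^2)^p=2^{o(b^2)}$ choices of $W$. So the expected number of ways to extend the tower by one level is at most $2^{o(b^2)}2^{(1-b)b}$. By (1), the expected number of towers of height $b$ is at most
$$2^{L^2/2+O(L)}\,2^{-(1-o(1))b^3}=o(1),$$
since $b^3\ge L^2$. Assume there are none.

Every cluster contains a $p$-clique $S_0$, obtained by deleting vertices from any member. Suppose we have built a tower $S_0\subset\dots\subset S_i$, and some member of the cluster has at least $b$ vertices outside $S_i$. By connectivity, some member $C$ has exactly $b$. Then $S_{i+1}=S_i\cup C$ extends the tower.

This construction must stop at some $i<b$. At that point every member has fewer than $b$ vertices outside $S_i$, so the cluster has at most $2^{p+b^2}n^b$ members. ∎

Assume from now on that (2) and the conclusion of Lemma 5 hold.

**Lemma 6.** *Let $(X_t)$ be any random sequence of cliques that forms a walk, with $|X_0|<r$. Suppose that*
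$$\Pr(X_t=C)\le R/M_{|C|}\qquad\text{whenever }t\le T\text{ and }|C|\le p.\tag{3}$$
*Then $\Pr(\tau\le T)\le(T+1)R\,2^{-(\varepsilon^2/2-o(1))L^2}$.*

*Proof.* Let $\mathcal T$ consist of the light cliques of size at most $s$ that have size $s$ or overlap $r$. By (2),
$$|\mathcal T|\le2^{(1-\varepsilon^2)L^2/2+O(L)}.$$
If $\tau\le T$, the walk visits $\mathcal T$ by time $T$, and it is light up to its first visit $D$. If $|D|\le p$, then $D$ has overlap $r$. Otherwise the last $p$-clique before $D$ lies in the cluster of $D$. So at some time $t\le T$, one of the following occurs.

- $X_t$ has size at most $p$ and overlap $r$. By (2) and (3), this has probability at most $(p+1)n^2R\,2^{-r^2/2}$.
- $X_t$ is a $p$-clique in a cluster that meets $\mathcal T$. By Lemma 5 and (3), this has probability at most $|\mathcal T|\,2^{o(L^2)}R/M_p$.

Both bounds are at most $R\,2^{-(\varepsilon^2/2-o(1))L^2}$. Sum over $t$. ∎

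### 3.2 The processes are spread out

It remains to verify (3). As in [2], we use a lower bound on the number of extensions of a small clique, and compare with a birth-and-death chain. We run the comparison forwards in time, which needs no coupling and lets the temperature change.

Let $d(C)$ be the number of common neighbours of $C$ in $G$. Put $d_q=n2^{-q-1}$ for $q<\ell$, and $d_q=0$ otherwise. For a set of size $q<\ell$, the number of common neighbours in $G_0$ is binomial with mean $(2-o(1))d_q$, and $d_q\ge2^b$. By Chernoff's bound, it is below $d_q$ with probability $e^{-\Omega(2^b)}$. There are at most $n^L$ such sets. So whp
$$d(C)\ge d_{|C|}\quad\text{for all }C,$$
and we assume this too.

Put $N_q=d_0\cdots d_{q-1}/q!$, with $N_0=1$. Then
$$(q+1)N_{q+1}=d_qN_q,\qquad N_q\le(n/2)^q,\qquad N_q=2^{-o(L^2)}M_q\ \text{ for }q\le\ell.$$

**Proof of Theorem 4(a).** Let $a=|A|$. We may assume $a<r$, since otherwise the claimed bound exceeds $1$. We show by induction that at every time $t$ there are numbers $y_0,\dots,y_n\ge0$ such that

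1. $\Pr(X_t=C)\le y_{|C|}$ for every clique $C$;
2. $y_{q+1}\le\lambda_q(t)\,y_q$ for every $q<n$;
3. $\sum_qN_qy_q\le2n^a$.

At time $0$, take $y_q=n^{a-q}$ for $q\le a$, and $y_q=0$ for $q>a$.

For the inductive step, let $u_q=\min(1,\lambda_q(t))$ and $v_q=\min(1,1/\lambda_q(t))$. These are the acceptance probabilities from size $q$ to $q+1$ and back. Define
$$J_q=\frac{u_qy_q-v_qy_{q+1}}n,\qquad y'_q=y_q+qJ_{q-1}-d_qJ_q,$$
with $J_{-1}=J_n=0$. Since $u_q=\lambda_q(t)v_q$, property 2 says exactly that $J_q\ge0$. Also $y'_q\ge0$, because $d_qJ_q\le y_q$. We check the three properties for $y'$ at time $t+1$.

*Property 1.* Let $P$ be the current transition matrix. A $q$-clique $C$ has $q$ neighbours below it and $d(C)$ above it. Hence
$$\Pr(X_{t+1}=C)\le\sum_{C'}y_{|C'|}P(C',C)=y_q+qJ_{q-1}-d(C)J_q\le y_q' .$$

*Property 2.* Dropping the nonnegative terms in $J_{q-1}$ and $J_{q+1}$ gives
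$$u_qy'_q-v_qy'_{q+1}\ge(n-d_q-q-1)J_q\ge0 .$$
So $y'_{q+1}\le\lambda_q(t)y'_q\le\lambda_q(t+1)y'_q$.

*Property 3.* The sum $\sum_qN_q(qJ_{q-1}-d_qJ_q)$ telescopes to $0$.

This completes the induction. For $q\le\ell$, property 3 gives $y_q\le2n^a/N_q$. For $\ell<q\le p$, property 2 gives $y_q\le\Lambda^{3b+1}y_\ell=2^{o(L^2)}y_\ell$. Thus (3) holds with $R=n^a2^{o(L^2)}$, and Lemma 6 applies. ∎

**Proof of Theorem 4(b).** Replace each $\lambda_q(t)$ by $\min(\lambda_q(t),\Lambda)$. The result is an annealing to which (a) applies. Each acceptance probability changes by at most $1/\Lambda$. So the laws of the two trajectories up to time $T$ differ by at most $T/\Lambda$ in total variation. ∎

**Proof of Theorem 4(c).** Put $B=e^{\sqrt L}$. Define
$$\phi_0=1,\qquad \phi_q=\frac{2qB}{d_q}\,\phi_{q-1}\quad(1\le q<\ell),\qquad \phi_q=0\quad(q\ge\ell).$$
For $q<\ell$ and large $n$ we have $d_q\ge2^b\ge4LB$. Hence $\phi_{q+1}\le\phi_q/2$ for every $q$.

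At size $q<\ell$, each addition is accepted with probability at least $1/B$, at every temperature. So the expected change of $\phi_{|X_t|}$ in a Metropolis step is at most
$$\frac1n\Big(q\phi_{q-1}-\frac{d_q\phi_q}{2B}\Big)\le0,$$
where the first term is absent if $q=0$. At size $q\ge\ell$ the change is at most $\phi_{\ell-1}$. Temperature moves cause no change.

Since $\phi\ge0$ and $\phi_0=1$, the chain started at $(C,i)$ is therefore at $(\emptyset,0)$ after $t$ steps with probability at most $\phi_{|C|}+t\phi_{\ell-1}$. For $|C|\le p$, the stationary weight of $(C,i)$ is at most $B^p$ times that of $(\emptyset,0)$. By reversibility, the chain started at $(\emptyset,0)$ satisfies
$$\Pr(X_t=C)\le(m+1)B^p\big(\phi_{|C|}+t\phi_{\ell-1}\big).$$
Now $B^p=2^{o(L^2)}$, and $\phi_q=2^{o(L^2)}/M_q$ for $q<\ell$. In particular $\phi_{\ell-1}\le2^{o(L^2)}/M_{|C|}$. So (3) holds with $R=(m+1)(T+1)2^{o(L^2)}$, and Lemma 6 applies. ∎

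## References

[1] Z. Chen, D. Mikulincer, D. Reichman and A. S. Wein, *Time lower bounds for the Metropolis process and simulated annealing*, APPROX/RANDOM 2025; arXiv:2312.13554.

[2] Z. Chen, E. Mossel and I. Zadik, *Almost-linear planted cliques elude the Metropolis process*, Random Structures & Algorithms 66 (2025), e21274. Theorem numbers refer to the April 2022 version, arXiv:2204.01911.

[3] A. Coja-Oghlan and C. Efthymiou, *On independent sets in random graphs*, Random Structures & Algorithms 47 (2015), 436–486.

[4] R. Gheissari, A. Jagannath and Y. Xu, *Finding planted cliques using gradient descent*, SIAM Journal on Mathematics of Data Science 7 (2025), 643–669.

[5] M. Jerrum, *Large cliques elude the Metropolis process*, Random Structures & Algorithms 3 (1992), 347–359.

[6] A. S. Wein, *Optimal low-degree hardness of maximum independent set*, arXiv:2010.06563.
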